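# How different can active and passive fields be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare an active and a passive scalar carried by the same flow in a periodic box and driven by independent copies of a white-in-time forcing. In two-dimensional magnetohydrodynamics, simulations indicate that the variance of the magnetic potential grows linearly while the passive variance saturates. We prove that the saturation cannot last. For every smooth homogeneous forcing, the passive variance also grows linearly, and its time average is of order $\min(T,1/\kappa)$, where $\kappa$ is the diffusivity. The constants are uniform in viscosity and diffusivity. We then bound the difference between the two fields for an arbitrary feedback. If the active field keeps a fixed fraction of its input in the $N$ forced modes, the passive field keeps a fraction at least of order $1/N$, and this order is optimal. For broad-band forcing, this rules out a complete passive cascade in frictionless two-dimensional Navier–Stokes turbulence and surface flows as well.

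## 1. Introduction

Heat, dye and magnetic flux are all carried by fluid motion according to the same law. A field is called *active* if it acts back on the velocity, and *passive* if it does not. To isolate the effect of the feedback, one lets a field of each kind evolve in the same incompressible flow:

$$\partial_t a+v\cdot\nabla a=\kappa\Delta a+f_a,\qquad \partial_t c+v\cdot\nabla c=\kappa\Delta c+f_c .\tag{1}$$

The inputs are independent and have the same law. The velocity depends on $a$, through a force or a functional relation, but not on $c$.

Celani, Cencini, Mazzino and Vergassola [1,2] made this comparison numerically. Their strongest contrast occurs in two-dimensional magnetohydrodynamics (MHD). The variance of the magnetic potential $a$ grows linearly. The passive field sends its whole input to small scales and stays in a steady state. This picture has become standard [3].

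Part of it has since been made rigorous. The mean-square magnetic potential is conserved in the ideal limit [4], and scalar dissipation is tied exactly to the dispersion of trajectories [5]. Stationary states whose variance is inversely proportional to the dissipation coefficient are known for the active field in Navier–Stokes flows [6] and in magnetic relaxation [7]. For a passive scalar in a randomly forced Navier–Stokes flow of *fixed* viscosity, the direct cascade is complete as $\kappa\to0$, and the variance is only of order $\log(1/\kappa)$ [8]. In steady Lipschitz flows, a passive variance of order $1/\kappa$ requires $H^1$ eigenfunctions of the advection operator [9].

Here we show that a long-lived active field always retains part of the passive input in MHD, and we find how small that part can be for a general feedback. The starting point is that advection conserves $\int\Phi(a)\,c$ for every function $\Phi$. Diamond and Gruzinov [10] used the case $\Phi(a)=a$, within a closure, to predict reduced transport across a mean magnetic field. With independent inputs these integrals have zero mean. Their fluctuations, however, grow in time and force $c$ to grow with them. To our knowledge the resulting bounds are new. They use no closure and no scaling hypothesis.

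Section 2 sets up the balances and the tool that links the two fields. Section 3 treats MHD. Section 4 deals with arbitrary feedback, and Section 5 with Navier–Stokes turbulence and surface flows. The last section discusses the scope of the results.

## 2. Scalar transport with white forcing

### 2.1 Eulerian balances

The domain is the periodic square of side $2\pi$, and both scalars have zero spatial mean. A spatial integral $\int$ denotes the average over the box. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $P_K$ for the projection on the modes $|k|\le K$. Brackets denote expectation, and $C$ denotes absolute constants.

The inputs are $f_a\,dt=dW_a$ and $f_c\,dt=dW_c$. Each is of the form $\sum_i\sigma_i(x)\,dB_i$, with independent Brownian motions $B_i$ and a smooth nonzero covariance

$$\sum_i\sigma_i(x)\sigma_i(y)=\mathcal F(x-y)=\sum_{k\ne0}q_ke^{ik\cdot(x-y)} .$$

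Let $Q$ be convolution with $\mathcal F$, and set

$$F=\mathcal F(0),\qquad q=\max_kq_k,\qquad N=F/q .$$

Thus $F$ is the input rate, $N$ is the effective number of forced modes, and $|\mathcal F|\le F$.

A velocity is *admissible* if it is divergence-free, smooth in space locally uniformly in time, and adapted to a filtration for which $W_a$ is a Brownian motion. This filtration, which includes the initial data, generates a $\sigma$-field $\mathcal G$. Passivity means that $W_c$ is independent of $\mathcal G$. The physical systems below have global smooth solutions at positive dissipation, by the standard two-dimensional theory [6,11], so their velocities are admissible.

For a time horizon $T$ we write

$$\overline X=\frac1T\int_0^T\langle X_t\rangle\,dt,\qquad \tau=\min(T,1/\kappa).$$

Itô's formula gives

$$d\|a\|^2=(F-2\kappa\|\nabla a\|^2)\,dt+2(a,dW_a).\tag{2}$$

By the Poincaré inequality, $y_p=\langle\|a\|^p\rangle$ satisfies $\dot y_2\le F-2\kappa y_2$ and $\dot y_4\le6Fy_2-4\kappa y_4$. For zero initial data, $y_2\le y$ and $y_4\le3y^2$, where $y=F(1-e^{-2\kappa t})/2\kappa$. Hence

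$$\langle\|a_t\|^2\rangle\le F\tau,\qquad\langle\|a_t\|^4\rangle\le3(F\tau)^2\qquad(t\le T).\tag{3}$$

The same bounds hold for $c$. They also hold in stationary states with finite fourth moment, where we take $T\ge1/\kappa$.

We shall average over sliding windows $[t_-,t]$, with $t_-=\max(t-\delta,0)$. For a nonnegative function $\varphi$ of time, Fubini's theorem gives

$$\delta\overline\varphi-\frac{\delta^2}{2T}\sup\varphi\;\le\;\frac1T\int_0^Tdt\int_{t_-}^t\varphi\,dr\;\le\;\delta\overline\varphi .\tag{4}$$

### 2.2 Lagrangian description and response field

Let $U_{r,t}$ be the solution operator of the unforced scalar equation. Its kernel is the particle propagator. Given $\mathcal G$ it is deterministic, and

$$c_t=U_{s,t}c_s+\int_s^tU_{r,t}\,dW_c(r).$$

Take an adapted field $h$, built from $a$, and put $\xi=\int_s^t(h,dW_c)$. The conditional Itô isometry gives

$$g_t:=\langle c_t\,\xi\mid\mathcal G\rangle=\int_s^tU_{r,t}Qh_r\,dr,\qquad Y:=\langle\xi^2\mid\mathcal G\rangle=\int_s^t(h,Qh)\,dr .$$

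We call $g$ the *response* to $h$. It is adapted and solves

$$\partial_tg+v\cdot\nabla g=\kappa\Delta g+Qh,\qquad g_s=0 .$$

By the conditional Cauchy–Schwarz inequality, for $P=P_K$ or $P=1$,

$$\|Pg_t\|^2\le Y\,\langle\|Pc_t\|^2\mid\mathcal G\rangle .\tag{5}$$

The maximum principle and the energy estimate give

$$|g|\le\int_s^t\sup|Qh|\,dr,\qquad2\kappa\int_s^t\|\nabla g\|^2dr\le\Big(\int_s^t\|Qh\|\,dr\Big)^2 .\tag{6}$$

If $h$ is a probability density, then $|Qh|\le F$, so both $|g|$ and $Y$ are at most $F(t-s)$.

To bound $c$ from below, it therefore suffices to find a source $h$ whose response the flow cannot erase.

## 3. Two-dimensional magnetohydrodynamics

### 3.1 Growth of the passive variance

The velocity now obeys

$$\partial_tv+v\cdot\nabla v=-\nabla p+\nu\Delta v-\Delta a\,\nabla a+f_v .$$

The stirring $f_v$ is smooth in space, white in time and independent of the scalar inputs. It may vanish, as it does in [1]. With $\mathcal E(t)=\langle\|v\|^2+\|\nabla a\|^2\rangle$, the energy balance is

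$$\mathcal E(t)+2\int_0^t\langle\nu\|\nabla v\|^2+\kappa\|\Delta a\|^2\rangle\,dr=\mathcal E(0)+It .\tag{7}$$

Here $I$ is $\sum|k|^2q_k$ plus the input of $f_v$. We define the injection wavenumber by $k_f^2=I/F\ge1$.

**Theorem 1.** *There are $\theta\in(0,1)$ and $K_*<\infty$, depending only on $k_f$, such that the following holds for all $\nu,\kappa>0$.*

*(i) If all fields vanish initially, then*

$$\theta Ft\le\langle\|c_t\|^2\rangle\le Ft\qquad\text{for every }t\le\theta/\kappa .$$

*(ii) For any smooth initial data and every $T>0$ with $IT\ge\mathcal E(0)$,*

$$\overline{\|P_{K_*}c\|^2}\ge\theta F\min(T,1/\kappa).$$

No non-degeneracy of the forcing is assumed, so the narrow-band input of [1] is covered.

By (i) and the balance (2) for $c$, the passive field dissipates at most a fraction $1-\theta$ of its input up to time $\theta/\kappa$. By (ii), every stationary state of finite mean energy has $\langle\|P_{K_*}c\|^2\rangle\ge\theta F/\kappa$. The mean flux of passive variance through any wavenumber $K\ge K_*$ is then

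$$\sum_{|k|\le K}q_k-2\kappa\langle\|\nabla P_Kc\|^2\rangle\le(1-2\theta)F .$$

The proof uses the momentum equation only through (7). For $IT\ge\mathcal E(0)$, equations (2) and (7) give

$$\langle\|\nabla a_T\|^2\rangle\le2IT,\qquad\overline{\|\nabla a\|^2}\le2I\tau,\qquad\kappa\,\overline{\|\Delta a\|^2}\le I .\tag{8}$$

### 3.2 Localization on the peaks of the magnetic potential

The choice $h=a$ does not suffice, because $a$ may leave the forced modes. We use instead a density concentrated on the peaks of $a$, which are the centres of magnetic islands. For $\gamma>0$ let

$$L=\log\int e^{\gamma a},\qquad\rho=e^{\gamma a-L},\qquad R=(\rho,Q\rho),\qquad J=\int\rho\,|\Delta a| .$$

We have $L\ge0$ by Jensen's inequality, and $0\le R\le F$. Integration by parts gives

$$\gamma^2\int\rho|\nabla a|^2=-\gamma\int\rho\Delta a\le\gamma J .\tag{9}$$

Advection leaves $L$ unchanged, so Itô's formula reads

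$$dL=\Big[\tfrac12\gamma^2(F-R)+\kappa\gamma(\rho,\Delta a)\Big]dt+\gamma(\rho,dW_a).$$

This is the relation between free energy and overlap familiar from disordered systems [12]. It yields

$$\tfrac12(F-\overline R)\le\frac{\langle L_T\rangle}{\gamma^2T}+\frac{\kappa\overline J}{\gamma}.\tag{10}$$

We now make the right side small by choosing $\gamma$. We use the Moser–Trudinger inequality [13],

$$\log\int e^f\le\int f+C_0(1+\|\nabla f\|^2),\qquad f\in H^1,\tag{11}$$

together with truncation at disjoint levels, as in [14]. Let $\varepsilon\le1$ satisfy $\varepsilon^{-3}\ge4C_0$, and set

$$n=\lceil\varepsilon^{-2}\rceil,\qquad\gamma_1^{-2}=\varepsilon^2F\tau,\qquad\gamma_{j+1}=\varepsilon^{-4}\gamma_j .$$

Write $L_j,J_j$ for the values of $L,J$ at $\gamma_j$. We claim that, for every smooth $a$ of zero mean,

$$\frac1n\sum_{j=1}^n\frac{L_j}{\gamma_j^2}\le C\varepsilon(\|\nabla a\|^2+F\tau),\qquad\frac1n\sum_{j=1}^n\frac{J_j}{\gamma_j}\le C\varepsilon(\|\Delta a\|^2+F\tau).\tag{12}$$

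*The first bound.* Put $\lambda_j=\varepsilon\gamma_j\|\nabla a\|^2$ and

$$u_j=\min\{(a-\lambda_j)_+,\ \lambda_{j+1}-\lambda_j\}.$$

Then $\sum_j\|\nabla u_j\|^2\le\|\nabla a\|^2$ and $\int u_j\le\|\nabla a\|$.

Where $a\le\lambda_{j+1}$, we have $a\le\lambda_j+u_j$. Elsewhere, $e^{\gamma_ja}\le e^{2\gamma_ja-\gamma_j\lambda_{j+1}}$. By (11), the latter function has integral at most $e^{C_0}$, since $\gamma_j\lambda_{j+1}=\varepsilon^{-3}\gamma_j^2\|\nabla a\|^2$. Applying (11) also to $\gamma_ju_j$ gives

$$L_j\le C+\varepsilon\gamma_j^2\|\nabla a\|^2+\gamma_j\|\nabla a\|+C_0\gamma_j^2\|\nabla u_j\|^2 .$$

Use $\gamma_j\|\nabla a\|\le\varepsilon\gamma_j^2\|\nabla a\|^2+1/\varepsilon$, divide by $\gamma_j^2$, and average over $j$.

*The second bound.* Put $H=\|\Delta a\|+1/\gamma_1$. For $\gamma=\gamma_j$, let $X^2=1+\|\nabla\sqrt\rho\|^2$. The two-dimensional Gagliardo–Nirenberg inequalities for $\sqrt\rho$ give

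$$\|\rho\|\le CX,\qquad\|\rho\|_{L^3}\le CX^{4/3}.$$

By (9), $X^2\le1+\gamma_jJ_j/4\le1+C\gamma_jX\|\Delta a\|$. Hence $X\le C\gamma_jH$.

Split $|\Delta a|$ at the levels $\mu_j=\varepsilon\gamma_jH^2$ and $\mu_{j+1}$. Let $H_j$ be the $L^2$ norm of the middle part, so that $\sum_jH_j^2\le H^2$. The upper part has $L^{3/2}$ norm at most $\mu_{j+1}^{-1/3}H^{4/3}$. Hölder's inequality gives

$$J_j\le\mu_j+CXH_j+CX^{4/3}\mu_{j+1}^{-1/3}H^{4/3}\le C\gamma_j(\varepsilon H^2+HH_j).$$

Since $n^{-1}\sum_jH_j\le\varepsilon H$, this completes the proof of (12).

By (8) and (12), the right side of (10), averaged over $j$, is at most $C\varepsilon I$. Choose $\varepsilon$ to be a small absolute constant times $k_f^{-2}$, so that this is at most $F/4$. Then some deterministic $\gamma=\gamma_j$ satisfies

$$\overline R\ge\frac F2,\qquad\frac{\kappa\overline J}{\gamma}\le\frac F4,\qquad1\le\Gamma:=\gamma^2F\tau\le\Gamma_*,\tag{13}$$

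where $\Gamma_*$ depends only on $k_f$. Thus the forcing acts coherently on the peaks, whatever its spectrum. We fix this $\gamma$ for the rest of the section.

### 3.3 Trapping of the passive scalar

We first prove (ii). Let $\delta=1/(16\gamma^2F)=\tau/(16\Gamma)$. For each $t$, let $g$ be the response to $h=\rho$ on $[t_-,t]$. Then $|g|\le F\delta$ and $Y\le F\delta$.

Write $\operatorname{Cov}$ for the covariance under the density $\rho$. The first two derivatives of $a\mapsto(\rho,g)$ in a direction $\sigma$ are

$$\gamma\operatorname{Cov}(g,\sigma)\qquad\text{and}\qquad\gamma^2\operatorname{Cov}\big(g,[\sigma-(\rho,\sigma)]^2\big).$$

Moreover, $\sum_i[\sigma_i-(\rho,\sigma_i)]^2=F-2Q\rho+R$. The advection terms cancel, and Itô's formula becomes

$$d(\rho,g)=\Big[R-\gamma^2\operatorname{Cov}(g,Q\rho)+\kappa\gamma\operatorname{Cov}(g,\Delta a)+\kappa(\Delta\rho,g)\Big]dr+\gamma\operatorname{Cov}(g,dW_a).$$

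Since $\Delta\rho=\rho(\gamma\Delta a+\gamma^2|\nabla a|^2)$, equation (9) gives $\int|\Delta\rho|\le2\gamma J$. The drift is therefore at least

$$R-F\delta(\gamma^2F+4\kappa\gamma J).$$

The stochastic integral has a bounded integrand. Take expectations and average over $t$. Using (4), (13) and $\delta\le T/16$, we obtain

$$\overline{(\rho_t,g_t)}\ge\delta\Big(\frac F2-\frac{F\delta}{2T}-2\gamma^2F^2\delta\Big)\ge\frac{F\delta}4 .\tag{14}$$

It remains to pass from the peaks to the low modes. By (8), the event $\|\nabla a_t\|^2>32I\tau$ has time-averaged probability at most $1/16$. On it we use $(\rho,g)\le F\delta$.

Off this event, $\|\gamma\nabla a\|^2\le32k_f^2\Gamma_*$. Then (11) and $L\ge0$ bound $\rho$ in $L^4$, and hence $\nabla\rho=\gamma\rho\nabla a$ in $L^{4/3}$. The embedding $W^{1,4/3}\subset H^{1/2}$ gives $\|\rho\|_{H^{1/2}}\le M$, with $M$ depending only on $k_f$. For $K_*=(16M)^2$ we get

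$$(\rho,g)\le M\|P_{K_*}g\|+F\delta/16 .$$

Inserting both cases in (14) gives $\overline{\|P_{K_*}g\|}\ge F\delta/(8M)$. Finally, (5) and Jensen's inequality yield

$$\overline{\|P_{K_*}c\|^2}\ge\frac{F\delta}{64M^2}\ge\frac{F\tau}{1024\,M^2\Gamma_*}.$$

This proves (ii).

### 3.4 Before the resistive time

To prove (i), take $T=t\le1/\kappa$, so that $\tau=t$. Let $g$ be the response to $\rho$ on the whole of $[0,t]$. At time $r$, set

$$w=\exp(\gamma a-\gamma^2Fr/2).$$

This field solves

$$dw+v\cdot\nabla w\,dr=(\kappa\Delta w-\kappa\gamma^2w|\nabla a|^2)\,dr+\gamma w\,dW_a .$$

To control the dissipative terms, define

$$D_p=\kappa\gamma^2\int_0^t\Big\langle\int e^{p\gamma a}|\nabla a|^2\Big\rangle dr .$$

For $p>0$, Itô's formula for $\int e^{p\gamma a}$, with localization, bounds both $\langle\int e^{p\gamma a}\rangle$ and $p^2D_p$ by $e^{p^2\Gamma/2}$. In particular $\langle\|w_t\|^2\rangle\le e^\Gamma$.

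From (7), $D_0\le k_f^2\Gamma\kappa t$. The inequality $D_p^2\le D_0D_{2p}$ then shows that $D_1$ and $D_2$ are $O((\kappa t)^{1/2})$, with constants depending only on $k_f$.

Next,

$$\langle(w_t,g_t)\rangle=\int_0^t\Big\langle(w,Q\rho)-\kappa\gamma^2\int wg|\nabla a|^2-2\kappa(\nabla w,\nabla g)\Big\rangle dr .$$

Jensen's inequality gives $(w,Q\rho)=R\int w\ge Re^{-\Gamma/2}$. By (6), the other two terms contribute at most $Ft\,[D_1+(2D_2)^{1/2}]$ in absolute value. Using (13), we conclude that

$$\langle(w_t,g_t)\rangle\ge\tfrac14e^{-\Gamma/2}Ft$$

once $\kappa t$ is below a threshold depending only on $k_f$.

By (5), the left side is at most $(e^\Gamma Ft\,\langle\|c_t\|^2\rangle)^{1/2}$. Hence

$$\langle\|c_t\|^2\rangle\ge\tfrac1{16}e^{-2\Gamma_*}Ft .$$

The upper bound is (3). This completes the proof of Theorem 1.

The constant obtained is very small: $\theta\ge\exp[-\exp(Ck_f^4\log2k_f)]$. For broad-band forcing, the next two sections give polynomial constants.

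## 4. Arbitrary feedback

### 4.1 Retained fractions

By (3), neither field can hold a mean variance greater than $F\tau$. We measure what they do hold by

$$\beta_a=\frac{\overline{(a,Qa)}}{qF\tau},\qquad\beta_c=\frac{\overline{\|c\|^2}}{F\tau}.$$

For a flat spectrum, $\beta_a$ is the normalized active variance in the forced modes.

**Theorem 2.** *For every admissible velocity, with $a$ initially zero or statistically stationary with finite fourth moment,*

$$\beta_c\ge\frac{\beta_a^3}{144\,N}.\tag{15}$$

*The factor $1/N$ is optimal.*

To prove (15), let $g$ be the response to $h=a$ on $[t_-,t]$, for a window length $\delta$ to be chosen. Put

$$S=\langle Y\rangle=\int_{t_-}^t\langle(a,Qa)\rangle\,dr,\qquad D=2\kappa\int_{t_-}^t\langle\|\nabla a\|^2\rangle\,dr .$$

Advection conserves $(a,g)$, so

$$S=\langle(a_t,g_t)\rangle+2\kappa\int_{t_-}^t\langle(\nabla a,\nabla g)\rangle\,dr .$$

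By (3), $\langle\|a_t\|^2Y\rangle\le3q\delta(F\tau)^2$. By (6), $2\kappa\int\|\nabla g\|^2dr\le q\delta Y$. Together with (5) and Cauchy–Schwarz, these give

$$S\le F\tau\,\big(3q\delta\langle\|c_t\|^2\rangle\big)^{1/2}+(q\delta SD)^{1/2}.\tag{16}$$

The last term is at most $(S+q\delta D)/2$. Now average over $t$. Equations (2)–(4) give

$$\overline D\le F\delta,\qquad\overline S\ge q\delta\,(\beta_aF\tau-F\delta/2).$$

Therefore

$$\beta_a\le2\Big(\frac{3N\beta_c\tau}{\delta}\Big)^{1/2}+\frac{3\delta}{2\tau}.$$

The choice $\delta=\beta_a\tau/3$ gives (15). The argument works in any dimension.

As a consequence, suppose that all modes are forced, and consider stationary states with $\kappa\to0$. The condition $\kappa\langle\|c\|^2\rangle\to0$ says that the passive cascade is complete; it is the weak anomalous dissipation of [8]. By (15), it forces $\kappa\langle|\hat a_k|^2\rangle\to0$ for every $k$. By (2), $\kappa\langle\|(1-P_K)a\|^2\rangle\le F/(2K^2)$. Hence $\kappa\langle\|a\|^2\rangle\to0$ as well. For any feedback, including thermal convection, a complete passive cascade thus implies a complete active one.

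### 4.2 A flow that attains the order $1/N$

Take $q_k=q_0e^{-|k|^2/2m^2}$, with an integer $m\ge2$. Then $N$ is comparable to $m^2$. Fix $T>0$ and $0<\eta\le1/10$. We construct an admissible flow, with $\kappa\le1/T$, for which

$$\overline{\|a\|^2}\ge(1-3\eta)^2\,\frac{FT}2,\qquad\beta_a\ge\frac1C,\qquad\beta_c\le\frac{C_\eta}N .\tag{17}$$

The active field keeps almost all of its input, and the passive field loses almost all of its own.

*An ideal sorting scheme.* Set $\kappa=0$ for now, $\delta=T/m^2$ and $t_j=j\delta$. Let $Z_j$ be the increment of $W_a$ over $[t_{j-1},t_j]$. Choose an odd rounding function $\chi$, taking $n_\eta$ equally spaced values including zero, such that

$$\langle[Z_j(x)-\chi(Z_j(x))]^2\rangle\le\eta^2F\delta .$$

The number $n_\eta$ depends only on $\eta$.

Define labels by $\ell_0=0$ and $\ell_j^-=\ell_{j-1}+\chi(Z_j)$. Let $\ell_j$ be the rearrangement of $\ell_j^-$ that depends only on $x_1$, is even with period $2\pi/m$, and is nonincreasing on $[0,\pi/m]$.

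Let $M_j$ average a function over each level set of $\ell_j^-$ and place the result on the corresponding level set of $\ell_j$. This operator is doubly stochastic, and $M_j\ell_j^-=\ell_j$. Both scalars start from zero, receive their forcing, and are acted on by $M_j$ at time $t_j$. Call their values just afterwards $a_j$ and $c_j$.

*The active field.* Since $M_j$ is a contraction, and each rounding error is centred and independent of the past,

$$\langle\|a_j-\ell_j\|^2\rangle\le\eta^2Ft_j .$$

At a uniformly random point, $\ell_j$ is distributed as a sum of $j$ independent rounded Gaussians. Such a sum is within $\eta\sqrt{Ft_j}$ in $L^2$ of a Gaussian of variance $Ft_j$. Recalling that $\int a_j=0$, we get

$$\langle\|a_j\|^2\rangle\ge(1-2\eta)^2Ft_j,\qquad\Big\langle\int\Big|\ell_j-\int\ell_j\Big|\Big\rangle\ge\big(\sqrt{2/\pi}-2\eta\big)\sqrt{Ft_j}.$$

A superlevel set of $\ell_j$ of measure $s$ has product $\sin(\pi s)/\pi\ge s(1-s)$ with $\cos mx_1$. Integration over the levels gives $(\ell_j,\cos mx_1)\ge\frac12\int|\ell_j-\int\ell_j|$. Hence

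$$\langle(a_j,\cos mx_1)\rangle\ge0.19\sqrt{Ft_j},\qquad\langle(a_j,Qa_j)\rangle\ge qFt_j/C .$$

Between sorting times, the forcing adds $F$ per unit time to $\langle\|a\|^2\rangle$ and only increases $\langle(a,Qa)\rangle$. The first two bounds in (17) follow.

*The passive field.* Summing over the level sets $B$ of $\ell_j^-$ of positive measure,

$$\langle\|c_j\|^2\rangle\le\langle\|c_{j-1}\|^2\rangle+\delta\Big\langle\sum_B\frac{(1_B,Q1_B)}{|B|}\Big\rangle .$$

Each $B$ lies in a union $B'$ of at most $n_\eta$ level sets of $\ell_{j-1}$, and $\sum_B|B'|\le n_\eta$.

Write $\mathcal F=q_0(G-1)$, where $G>0$ is a periodized Gaussian. The function $1_{B'}$ contains only the modes $(lm,0)$, so

$$G*1_{B'}\le|B'|\sum_{l\in\mathbb Z}e^{-l^2/2}\le3|B'| .$$

Thus $(1_B,Q1_B)\le3q_0|B||B'|$. At every $t\le T$,

$$\langle\|c_t\|^2\rangle\le3n_\eta q_0T+F\delta\le C_\eta FT/N .$$

*Realization by a smooth flow.* Brenier and Gangbo [15] proved that the time-one maps of smooth, compactly supported, divergence-free fields on the square are weakly dense among doubly stochastic measures. Equivalently, their transport operators are dense among doubly stochastic operators in the weak operator topology.

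Fix a countable dense family of such fields and a metric for this topology. At time $t_j$, select the first field whose operator is within $\varepsilon$ of $M_j$, and run it, sped up, during $[t_j,t_j+\varepsilon']$. Otherwise keep the fluid at rest. This velocity is admissible.

Let $\varepsilon'\to0$, then $\varepsilon\to0$, then $\kappa\to0$. The first limit removes diffusion and forcing from the bursts. In the second, the heat flow after each burst is compact and turns weak convergence into strong convergence. In the third, that heat flow tends to the identity.

By induction on $j$, both scalars converge in probability in $L^2$ to the ideal ones at each $t\ne t_j$. The bounds (3) give convergence of the averages. This proves (17) and completes Theorem 2.

## 5. Two-dimensional turbulence and surface flows

To apply (15) we need a lower bound on $\beta_a$. A second invariant provides it, by Fjørtoft's argument [16]. Consider

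$$\hat v_k=ik^\perp|k|^{-z}\hat a_k,\qquad1\le z\le2 .$$

For $z=2$, $a$ is the vorticity of a frictionless Navier–Stokes flow with viscosity $\kappa$. For $z=1$, it is the potential temperature of a surface quasi-geostrophic flow. Advection conserves both $\|a\|^2$ and $\sum|k|^{-z}|\hat a_k|^2$.

For $K>1$, define

$$w_k=|k|^{-z}-K^{-z},\qquad F_w=\sum w_kq_k .$$

MHD can be treated at the same time, with $w_k=K^2-|k|^2$ and $F_w=K^2F-I$. Take $K$ large enough that $F_w>0$.

In all cases $|k|^2w_k\le K^2w_k$ for every $k$. Put $V(t)=\sum w_k\langle|\hat a_k|^2\rangle$. Starting from rest, the two balances give

$$V(t)+2\kappa K^2\int_0^tV\,dr\ge F_wt .$$

Integrating, and using $x-1+e^{-x}\ge x^2/(2+x)$ for $x\ge0$, we find

$$\overline V\ge\frac{F_wT}{2+2\kappa K^2T}\ge\frac{F_w\tau}{4K^2}.\tag{18}$$

In a stationary state the balances give $V\ge F_w/(2\kappa K^2)$, so the final bound holds there too.

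For MHD, the choice $K^2=2k_f^2$ gives $\overline{\|a\|^2}\ge F\tau/(16k_f^2)$ for any forcing. With Theorem 1 and (3), the two time-averaged variances are therefore comparable for all $T$, $\nu$ and $\kappa$.

Suppose now that all modes $0<|k|<K$ are forced, and let $b=\max_{0<|k|<K}qw_k/q_k$. Then $V\le b\langle(a,Qa)\rangle/q$. Combining (3), (15) and (18) gives the following result.

**Theorem 3.** *In each of these systems, started from rest or stationary with finite moments,*

$$\frac1{144\,N}\Big(\frac{F_w}{4K^2bF}\Big)^3F\tau\;\le\;\overline{\|c\|^2}\;\le\;F\tau .$$

The hypotheses hold, for instance, for a Gaussian spectrum or for a flat spectrum on a disc. In particular, a stationary passive scalar in a Navier–Stokes flow with viscosity equal to $\kappa$ has variance of order $1/\kappa$. This contrasts with the logarithmic law at fixed viscosity [8].

In MHD there is also an explicit bound at a single time. Take a flat spectrum on $0<|k|\le K$, with $f_v=0$ and zero initial data. Use (16) with $\delta=T=t$. As $\kappa\to0$, equation (7) gives $D\to0$, and (18) gives $\liminf S\ge qF_wt^2/(2K^2)$. Hence, uniformly in the viscosity,

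$$\liminf_{\kappa\to0}\langle\|c_t\|^2\rangle\ge\Big(1-\frac{k_f^2}{K^2}\Big)^2\frac{Ft}{12\,N}.\tag{19}$$

For large $K$, the right side is asymptotic to $Ft/(48N)$.

## 6. Conclusions and perspectives

In a periodic box, the contrast between a growing magnetic potential and a steady passive scalar cannot persist as $\kappa\to0$. The two variances grow at the same order, for every smooth homogeneous forcing. For an arbitrary feedback that keeps active variance in the forced modes, the passive variance can be smaller by a factor of order $N$, but by no more.

These bounds do not contradict the simulations of [1,2], which cover a limited time with forcing at scales well below the box size. They show that the observed passive plateau is transient. For the broad-band forcing of (19), a plateau $F\mathcal T$, with $\mathcal T$ a fixed turnover time, must be exceeded by a time of order $N\mathcal T$.

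Several questions remain open. Our constants vanish as $k_f\to\infty$, so the results say nothing about the infinite plane. We do not prove that the rest of the passive input is dissipated anomalously in MHD. The optimal dependence of $\theta$ on $k_f$ for narrow-band forcing is unknown. Finally, Theorem 1 uses the bound on $\Delta a$ in (8), which has no counterpart for vorticity or potential temperature. Whether Theorem 3 extends to narrow-band forcing in those systems is still to be decided.
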